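\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\manifold}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Triangulated Manifolds with Many Vertices and a Counterexample in 4-Manifold Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spreer and Tobin conjectured sharp upper bounds for the number $v$ of vertices in an $n$-facet generalised triangulation of a closed $d$-manifold. For even $d$, their bound is $v\le \frac n2+d$. We disprove it in dimension four: for every $k\ge1$ we construct a triangulation of a simply connected $4$-manifold with $32k$ pentachora and $17k+2$ vertices. These manifolds have $\beta_2=16k$, so they also disprove the conjecture of Spreer and Tobin, and of Burke, that at least $2\beta_2+2$ pentachora are always needed. On the other hand, we show that orientable $4$-manifolds satisfy $v\le\frac n2+4+\frac12(3\beta_2-5\beta_1)$ and classify the cases of equality. In particular, the conjectured vertex bound is true for the $4$-sphere. We also prove all remaining cases of the conjecture in odd dimensions. Finally, for closed triangulations of even dimension we prove $v\le\frac{d-1}{d}(n-2)+d+1$, whose leading coefficient is optimal if singularities are allowed. This gives an unconditional lower bound of $\frac12(3\beta_2-1)$ for the complexity of a simply connected $4$-manifold.
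\end{abstract}

\section{Introduction}

A \emph{generalised triangulation} presents a piecewise linear (PL) manifold as a finite set of simplices whose codimension one faces are glued in pairs. In contrast to a simplicial complex, it may glue a simplex to itself, and this often makes it much smaller. The least number of top-dimensional simplices in such a triangulation of a manifold $\manifold$ is called the \emph{complexity} $c(\manifold)$, following Matveev \cite{Matveev}.

The price for this economy is that little of the theory of face numbers $f_0,\ldots,f_d$ carries over from the simplicial setting. There, the Lower Bound Theorem of Barnette and Kalai \cite{Barnette,Kalai} gives $f_d\ge df_0-(d+2)(d-1)$, and thereby answers the following question.

\medskip
\centerline{\emph{How many vertices can a triangulated closed $d$-manifold with $f_d$ facets have?}}
\medskip

For generalised triangulations, this question was raised by Spreer and Tobin \cite{ST1}. Their conjectured answer \cite[Conjecture 4.1]{ST1} is
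\begin{equation}\label{eq:conj}
f_0\le
\begin{cases}
\frac{f_d}{2}+d & \text{if $d$ is even, or if $f_d$ is even and $f_d<d$,}\\[2pt]
f_d+\frac{d-1}{2} & \text{otherwise,}
\end{cases}
\end{equation}
and they construct spheres attaining these values. They prove \eqref{eq:conj} for $d=2$, and for odd $d$ unless $f_d$ is odd and $1<f_d<d$. For even $d\ge4$ they prove it for balanced triangulations, and for triangulations whose dual graph has small branching number. They also find triangulations violating \eqref{eq:conj}, but none of these is known to be a manifold, and their $4$-dimensional examples have singular edges.

The case $d=4$ is of particular interest, because there \eqref{eq:conj} would imply $c(\manifold)\ge2\beta_2(\manifold)$ for simply connected $\manifold$. The unconditional bound in \cite{ST1} is $c(\manifold)\ge\frac15(6\beta_2(\manifold)-4)$. Every connected sum of copies of $\pm\mathbb{C}P^2$ and $\mathbb{S}^2\times\mathbb{S}^2$ can be triangulated with $2\beta_2+2$ pentachora \cite{ST2}. Spreer and Tobin \cite[Conjecture 1.2]{ST2} and, independently, Burke \cite{Burke} conjectured that
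\begin{equation}\label{eq:conjcomplexity}
c(\manifold)\ge2\beta_2(\manifold)+2
\end{equation}
for all closed simply connected $4$-manifolds. Part of the evidence comes from the census of triangulations with up to six pentachora \cite{BBS}.

\paragraph*{Outline of paper and contributions.}

In Section~\ref{sec:counter} we show that \eqref{eq:conj} and \eqref{eq:conjcomplexity} are both false. For every $k\ge1$, Theorem~\ref{thm:counter} provides a triangulation of a closed simply connected $4$-manifold with
\[ f_4=32k,\qquad f_0=17k+2,\qquad \beta_2=16k. \]
Hence \eqref{eq:conj} cannot be repaired by changing its additive constant. The examples are assembled from two triangulations with eight pentachora each, and are verified by hand.

In Section~\ref{sec:homology} we show that a large second Betti number is necessary for this behaviour. Every triangulation of a closed connected $4$-manifold $\manifold$ satisfies
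\[ f_0\le\frac{f_4}{2}+\frac{3\chi(\manifold)+\beta_1(\manifold)}{2}+1, \]
see Theorem~\ref{thm:homology}. This proves \eqref{eq:conj}, together with a classification of the cases of equality, for all rational homology $4$-spheres.

In Section~\ref{sec:odd} we complete the proof of \eqref{eq:conj} in odd dimensions (Theorem~\ref{thm:odd}). Finally, in Section~\ref{sec:even} we prove that
\[ f_0\le\frac{d-1}{d}(f_d-2)+d+1 \]
for all closed connected triangulations of even dimension (Theorem~\ref{thm:even}). It follows that $c(\manifold)\ge\frac12(3\beta_2(\manifold)-1)$ for simply connected $4$-manifolds (Corollary~\ref{cor:complexity}).

Altogether, \eqref{eq:conj} is now decided for $d\le4$ and for all odd $d$. We do not decide it for even $d\ge6$.

\section{Background}

\subsection{Manifolds}

All manifolds are PL, and Betti numbers are taken over $\QQ$. We use three facts from dimension three. Homeomorphic $3$-manifolds are PL-homeomorphic \cite{Moise}. A PL $2$-sphere in $\mathbb{S}^3$ bounds a $3$-ball on each side (Alexander's theorem \cite{Alexander}). A closed simply connected $3$-manifold is a $3$-sphere (Perelman's theorem, see \cite{MorganTian}).

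\subsection{Graphs}

As in \cite{ST1}, graphs have \emph{nodes} and \emph{arcs}, and may have loops and parallel arcs. A \emph{bridge} or \emph{cut node} of a connected graph is an arc or node whose removal disconnects it. A \emph{$2$-connected component} is a maximal connected subgraph without a cut node of its own. In particular, a bridge with its two endpoints is such a component. We need the existence of $st$-orderings.

\begin{lemma}[\cite{LEC}, see also {\cite[Lemma 5.17]{ST1}}]\label{lem:st}
The nodes of a connected graph without cut nodes can be ordered, starting at any given node, so that every node but the first has an earlier neighbour and every node but the last has a later neighbour.
\end{lemma}

\subsection{Triangulations}

A $d$-dimensional \emph{triangulation} $\tri$ consists of finitely many abstract $d$-simplices, its \emph{facets}, and affine \emph{gluings} between disjoint pairs of their $(d-1)$-faces, or \emph{ridges}. We write $|\tri|$ for the quotient space, $f_i$ for the number of $i$-faces after identification, and $f(\tri)=(f_0,\ldots,f_d)$. A vertex of an abstract simplex, before identification, is called a \emph{corner}. The \emph{dual graph} $\Gamma(\tri)$ has the facets as nodes and the gluings as arcs. We call $\tri$ \emph{connected} if $\Gamma(\tri)$ is, \emph{closed} if every ridge is glued, and \emph{valid} if no face is identified with itself by a map other than the identity.

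A triangulation of a closed $d$-manifold is a closed valid triangulation all of whose vertex links are PL $(d-1)$-spheres. In a closed valid triangulation of dimension four, the link of each edge $e$ is a closed connected surface. Counting the faces of these surfaces and using $2f_3=5f_4$ gives
\begin{equation}\label{eq:genus}
\sum_e\bigl(2-\chi(\operatorname{lk}(e))\bigr)=2f_1-3f_2+5f_4,
\end{equation}
see \cite[Section 3.1]{ST1}. If the right hand side is zero, then all edge links are $2$-spheres, and so all vertex links are closed $3$-manifolds. For a triangulation of a closed $4$-manifold $\manifold$, eliminating $f_2$ and $f_3$ from the Euler characteristic gives
\begin{equation}\label{eq:euler}
3\chi(\manifold)=3f_0-f_1+\tfrac12f_4 .
\end{equation}

The \emph{pillow} is the $d$-sphere formed by two facets glued by the identity along all ridges. A \emph{dipole} is a pair of distinct facets which, after relabelling, are glued by the identity along $d$ ridges. A \emph{$0$-$2$ vertex move} inserts a dipole at a ridge, and a \emph{$2$-$0$ vertex move} is its inverse.

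\section{Triangulations of $4$-manifolds with many vertices}
\label{sec:counter}

The goal of this section is the following result.

\begin{theorem}\label{thm:counter}
For every $k\ge1$ there is a triangulation $\tri_k$ of a closed simply connected $4$-manifold $\manifold_k$ with
\[ f(\tri_k)=(17k+2,\ 19k,\ 66k,\ 80k,\ 32k)\qquad\text{and}\qquad\beta_2(\manifold_k)=16k. \]
In particular, $f_0>\frac{f_4}{2}+4$ for all $k\ge3$, and $c(\manifold_k)\le2\beta_2(\manifold_k)$ for all $k\ge1$.
\end{theorem}

The construction has two ingredients. The first is a triangulation $\cA$ in which six of the eight pentachora have a vertex of their own, but four of these vertices are singular. The second is a triangulation $\cB$ which lets us remove such a singularity without changing $f_0-\frac12f_4$.

\subsection{Caps}

Let $\sS$ and $\sL$ be the triangulations obtained from one tetrahedron $v_0v_1v_2v_3$ by the gluings
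\begin{align*}
\sS:&\quad v_0v_1v_2\mapsto v_1v_2v_3,\qquad v_0v_1v_3\mapsto v_0v_2v_3,\\
\sL:&\quad v_0v_1v_2\mapsto v_1v_2v_3,\qquad v_2v_3v_0\mapsto v_3v_0v_1.
\end{align*}
These are the well-known one-vertex, one-tetrahedron triangulations of $\mathbb{S}^3$ and of the lens space $L(4,1)$, see \cite{JR}. Both have $f$-vector $(1,2,2,1)$, and their classes of oriented edges are
\begin{equation}\label{eq:capedges}
\begin{aligned}
\sS:&\quad \{v_0v_1,\ v_1v_2,\ v_2v_3,\ v_0v_2,\ v_1v_3\},\quad \{v_0v_3\},\\
\sL:&\quad \{v_0v_1,\ v_1v_2,\ v_2v_3,\ v_3v_0\},\quad \{v_0v_2,\ v_1v_3\}.
\end{aligned}
\end{equation}

A \emph{cap} of type $\sS$ or $\sL$ is the cone over this triangulation. It is a single pentachoron in which the four ridges containing the \emph{apex} are glued in pairs. The fifth ridge, $v_0v_1v_2v_3$, is its \emph{base}. The faces containing the apex contribute $(1,1,2,2,1)$ to the $f$-vector. The $\sS$-cap is the double snapped ball $\mathrm{DSB}_2$ of \cite{Burke,ST1}, and the idea of gaining vertices by attaching many such balls to few pentachora is taken from \cite[Section 6]{ST1}. The apex of an $\sL$-cap has link $L(4,1)$ and is singular.

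\begin{definition}
A closed, connected, valid $4$-dimensional triangulation $\tri$ is \emph{admissible} if every vertex either has a $3$-sphere as its link or is the apex of an $\sL$-cap. A cap in $\tri$ is \emph{embedded} if the two edges of its base are distinct in $\tri$, and so are the two triangles of its base.
\end{definition}

\begin{lemma}\label{lem:replace}
Let $\tri$ and $\tri'$ be admissible, with caps $C\subset\tri$ and $C'\subset\tri'$ of the same type, and suppose that $C'$ is embedded. Remove $C$ and $C'$, and glue the two exposed ridges by matching the labels $v_0,\ldots,v_3$. The resulting triangulation $\tri''$ is admissible, and
\[ f(\tri'')=f(\tri)+f(\tri')-(3,4,6,5,2). \]
\end{lemma}

\begin{proof}
Let $N\in\{\sS,\sL\}$ be the type of the caps, let $W$ be $\tri'$ with $C'$ removed, and let $\tau$ be the unglued ridge of $W$. Start at one of the four triangles of $\tau$ and follow the gluings of $W$ around it. This walk ends at a different triangle of $\tau$. Since $C'$ is embedded, the two triangles are partners in $N$. Since $\tri'$ is valid, the walk identifies them by the gluing map of $N$. Conversely, for the same two reasons, any identification between faces of $\tau$ made in $W$ is already made in $N$.

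So $W$ and $C$ induce exactly the same identifications on their unglued ridges. Exchanging $C$ for $W$ therefore changes no identification between faces of the other pentachora of $\tri$, and the faces of $W$ not lying in $\tau$ are as they were in $\tri'$. Hence $\tri''$ is valid. Its $f$-vector is $f(\tri)+f(\tri')-2\cdot(1,1,2,2,1)-(1,2,2,1,0)$, as claimed.

The only vertex link that changes is that of the vertex $v$ of $\tau$. Let $\Sigma\cong\mathbb{S}^2$ be the vertex link of $N$. The part of the link of $v$ lying in a cap is the cone over $\Sigma$. As $C'$ is embedded, $\Sigma$ is embedded in the link of $v$ in $\tri'$, which is a $3$-sphere. By Alexander's theorem, the link of $v$ in $W$ is a $3$-ball with boundary $\Sigma$. The link of $v$ in $\tri''$ is thus obtained from its link in $\tri$ by exchanging one $3$-ball with boundary $\Sigma$ for another, attached by the same map. The identity of $\Sigma$ extends to a homeomorphism between these balls, so the new link is again a $3$-sphere.
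\end{proof}

An $\sS$-cap can always be made embedded without changing $f_0-\frac12f_4$.

\begin{lemma}\label{lem:refresh}
Let $\tri$ be a triangulation of a closed $4$-manifold containing an $\sS$-cap. Then the same manifold has a triangulation with $f$-vector $f(\tri)+(1,4,6,5,2)$ containing an embedded $\sS$-cap.
\end{lemma}

\begin{proof}
Let $w$ be the apex of the cap. The gluing $wv_0v_1v_3\mapsto wv_0v_2v_3$ turns its pentachoron into the join $D*O$, where $D$ is the triangle $wv_0v_3$ and $O$ is the circle obtained from the edge $v_1v_2$ by identifying its ends. The other two gluings of this pentachoron only involve $\partial D*O$.

Attach to the side $v_0v_3$ of $D$ a bigon consisting of two triangles around a new vertex. This gives a disc $D'$ whose boundary we identify with $\partial D$. Now replace $D*O$ by $D'*O$. No self-identified faces arise. A PL homeomorphism $D\to D'$ fixing the boundary induces one from $D*O$ to $D'*O$ fixing $\partial D*O$, so the manifold is unchanged. The disc has gained one vertex, three edges and two triangles, so the $f$-vector increases by $(1,4,6,5,2)$.

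The pentachoron containing $w$ is still an $\sS$-cap. Its edge $v_0v_3$ and its triangle $v_0v_1v_3$ are now interior faces of $D'*O$, while its edge $v_1v_2$ and its triangle $v_0v_1v_2$ lie in $\partial D'*O$. Hence it is embedded.
\end{proof}

\subsection{Two triangulations with eight pentachora}

Label the corners of each pentachoron by $0,\ldots,4$, and write, for instance, $X(240)$ for the ordered triangle of $X$ with corners $2,4,0$. Table~\ref{tab:gluings} defines a triangulation $\cA$ with pentachora $X,Y$ and six caps, and a triangulation $\cB$ with pentachora $P,Q,R$ and five caps. Both are closed and connected.

\begin{table}[htb]
\[
\begin{array}{|c|l|l|}
\hline
 & \text{Gluings} & \text{Caps}\\ \hline\hline
\cA & p:\ X(0123)\mapsto Y(0123) & a:\ \sL\text{ on }X(0124)\qquad a':\ \sS\text{ on }Y(0124)\\
    & q:\ X(1234)\mapsto Y(1234) & b:\ \sL\text{ on }X(0134)\qquad b':\ \sL\text{ on }Y(0134)\\
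    &                            & c:\ \sS\text{ on }X(0234)\qquad c':\ \sL\text{ on }Y(0234)\\ \hline
\cB & x:\ P(0123)\mapsto R(1234) & a:\ \sS\text{ on }P(0134)\qquad a':\ \sS\text{ on }Q(0134)\\
    & x':\ Q(0123)\mapsto R(3014) & b:\ \sS\text{ on }P(1234)\qquad b':\ \sS\text{ on }Q(1234)\\
    & z:\ P(0124)\mapsto R(0124) & c:\ \sL\text{ on }R(0123)\\
    & z':\ Q(0124)\mapsto R(2304) & \\
    & y:\ P(0234)\mapsto Q(2034) & \\ \hline
\end{array}
\]
\caption{The triangulations $\cA$ and $\cB$. The corners $v_0,v_1,v_2,v_3$ of the base of each cap are glued to the listed corners in the listed order.}
\label{tab:gluings}
\end{table}

We check admissibility in the same way in both cases. First we list the edges and triangles, which shows validity. All corners other than apices turn out to form one vertex $v$, and \eqref{eq:genus} shows that its link is a closed $3$-manifold. By Perelman's theorem it then suffices to show that this link is simply connected.

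We compute its fundamental group from its dual $2$-skeleton. This has a node for each corner of a pentachoron at $v$, an arc for each corner of a glued ridge at $v$, and a $2$-cell for each corner of a triangle at $v$. The cells coming from faces that contain the apex of a given cap form the dual of the vertex link of $\sS$ or $\sL$. This is a $2$-sphere, so we may collapse it to one node without changing the fundamental group. The following remains.
\begin{itemize}
\item A gluing $g$, listed in Table~\ref{tab:gluings} as starting at a pentachoron $\Delta$, gives four arcs $g_i$. The arc $g_i$ runs from corner $i$ of $\Delta$ to its image.
\item A cap $a$ on $\Delta$ gives four arcs $a_i$, running from corner $i$ of $\Delta$ to the node of the cap.
\item A triangle containing no apex gives three relations, found by following each of its corners once around the triangle. A step from corner $i$ to corner $j$ through a cap $a$ reads $a_ia_j^{-1}$.
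\end{itemize}
The fundamental group is generated by the arcs, subject to these relations and to setting the arcs of a spanning tree equal to $1$.

\begin{proposition}\label{prop:A}
The triangulation $\cA$ is admissible, with $f(\cA)=(7,7,18,20,8)$.
\end{proposition}

\begin{proof}
Orient each edge of $X$ and $Y$ from its smaller to its larger label, except that $04$ is oriented from $4$ to $0$. By \eqref{eq:capedges}, all identifications respect these orientations. The caps $a,b,c$ identify all ten edges of $X$. Every edge of $Y$ other than $Y(40)$ is glued to an edge of $X$, and $b'$ identifies $Y(40)$ with $Y(01)$. So $X$ and $Y$ contain a single edge, which is valid, and a single vertex $v$. Their twenty triangles fall into six cycles.
\begin{align}
&X(123)\via{p}Y(123)\via{q}X(123)\tag{A1}\\
&X(012)\via{a}X(124)\via{q}Y(124)\via{a'}Y(012)\via{p}X(012)\tag{A2}\\
&X(013)\via{b}X(134)\via{q}Y(134)\via{b'}Y(013)\via{p}X(013)\tag{A3}\\
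&X(023)\via{c}X(234)\via{q}Y(234)\via{c'}Y(023)\via{p}X(023)\tag{A4}\\
&X(240)\via{a}X(401)\via{b}X(340)\via{c}X(240)\tag{A5}\\
&Y(401)\via{a'}Y(402)\via{c'}Y(340)\via{b'}Y(401)\tag{A6}
\end{align}
Each cycle closes up by the identity, so $\cA$ is valid. We have
\[ f(\cA)=(1,1,6,8,2)+6\cdot(1,1,2,2,1)=(7,7,18,20,8), \]
and the right hand side of \eqref{eq:genus} is $14-54+40=0$.

The graph of the link of $v$ has $16$ nodes, and we use the spanning tree
\[ p_0,p_1,p_2,p_3,q_4,\quad b_0,b_1,b_3,b_4,\quad a_0,a_2,\quad c_0,a'_0,b'_0,c'_0. \]
By (A1), $q_1=q_2=q_3=1$. The relations of (A2) now read $a_ia_j^{-1}=a'_i(a'_j)^{-1}$ for $(i,j)=(0,1),(1,2),(2,4)$, so $a'_i=a_i$ for all $i$. In the same way, (A3) and (A4) give $b'_i=b_i=1$ and $c'_i=c_i$. The three relations of (A5) and the first two of (A6) become
\[ a_4^{-1}c_3c_2^{-1}=1,\qquad a_4=1,\qquad a_1^{-1}=1,\qquad c_4c_3^{-1}=1,\qquad c_4^{-1}=1. \]
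Hence all generators are trivial, and the link of $v$ is a $3$-sphere.
\end{proof}

\begin{proposition}\label{prop:B}
The triangulation $\cB$ is admissible, with $f(\cB)=(6,7,18,20,8)$, and its $\sL$-cap is embedded.
\end{proposition}

\begin{proof}
There is a symmetry of $\cB$ which exchanges $P$ and $Q$ and acts on $R$ by the permutation $(02)(13)$. It exchanges primed and unprimed letters, reverses $y$, and preserves the cap $c$.

The oriented edges $P(02)$, $Q(20)$, $R(02)$ and $R(13)$ form one class. Orient every other edge of $P,Q,R$ from its smaller to its larger label, except for $R(30)$. All identifications respect these orientations. The caps $a$ and $b$ identify the eight edges of $P$ other than $P(02)$ and $P(04)$, and likewise for $Q$. The gluing $y$ gives $P(04)=Q(24)$, $P(24)=Q(04)$ and $P(34)=Q(34)$, and every edge of $R$ is glued to an edge of $P$ or $Q$. So $P,Q,R$ contain exactly two edges, both valid, and a single vertex $v$. Their thirty triangles fall into eight cycles, namely
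\begin{align}
&P(012)\via{z}R(012)\via{c}R(123)\via{x}P(012)\tag{B1}\\
&P(124)\via{z}R(124)\via{x}P(013)\via{a}P(134)\via{b}P(124)\tag{B2}\\
&P(014)\via{z}R(014)\via{x'}Q(123)\via{b'}Q(234)\via{y}P(034)\via{a}P(014)\tag{B3}\\
&P(024)\via{z}R(024)\via{z'}Q(204)\via{y}P(024)\tag{B4}\\
&P(023)\via{x}R(134)\via{x'}Q(203)\via{y}P(023)\tag{B5}
\end{align}
and the images (B1$'$), (B2$'$), (B3$'$) of the first three under the symmetry. Each closes up by the identity, so $\cB$ is valid. We have
\[ f(\cB)=(1,2,8,10,3)+5\cdot(1,1,2,2,1)=(6,7,18,20,8), \]
and the right hand side of \eqref{eq:genus} is again zero. The base of $c$ contains the distinct edges $R(01)$ and $R(02)$ and the distinct triangles (B1) and (B1$'$), so $c$ is embedded.

The graph of the link of $v$ has $20$ nodes, and we use the spanning tree
\[ c_0,c_1,c_2,c_3,\quad z_0,z_1,z_2,\ a_0,a_3,a_4,\ b_4,\quad z'_0,z'_1,z'_2,\ a'_0,a'_3,a'_4,\ b'_4,\quad z_4. \]
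By (B1), $x_0=x_1=x_2=1$. The relations of (B2) then read
\[ a_1^{-1}=1,\qquad a_1b_3b_2^{-1}=1,\qquad z_4x_3^{-1}=1, \]
so $a_1=1$, $b_2=b_3$ and $x_3=z_4=1$. In the same way, (B1$'$) and (B2$'$) give $x'_0=x'_1=x'_2=a'_1=1$, $b'_2=b'_3$ and $x'_3=z'_4$. From (B4) and (B5) we obtain $y_0=y_2=1$ and $y_3=y_4=(z'_4)^{-1}$. The relations of (B3) now read
\[ b'_1(b'_2)^{-1}=1,\qquad b'_2(b'_3)^{-1}y_3^{-1}=1,\qquad (x'_3)^{-1}b'_3\,y_4^{-1}=1. \]
The second gives $y_3=1$, and so $y_4=z'_4=x'_3=1$. The other two then give $b'_1=b'_2=b'_3=1$. Finally, (B3$'$) gives $b_1=b_2=b_3=1$ in the same way. All generators are trivial, and the link of $v$ is a $3$-sphere.
\end{proof}

\subsection{Assembling the counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Apply Lemma~\ref{lem:replace} to each of the four $\sL$-caps of $\cA$ in turn, each time with a new copy of $\cB$ as $\tri'$. The result $\tri_1$ is admissible and has no $\sL$-caps, so it triangulates a closed $4$-manifold $\manifold_1$. It has $18$ caps of type $\sS$, and
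\[ f(\tri_1)=(7,7,18,20,8)+4\cdot(3,3,12,15,6)=(19,19,66,80,32). \]
Its $1$-skeleton consists of one loop $e$ and one edge leading to each of the $18$ apices. The triangle $X(123)$ is attached along $eee^{-1}$, so $\manifold_1$ is simply connected.

Given $\tri_k$, apply Lemma~\ref{lem:refresh} to one of its $\sS$-caps, and call the result $\tri'$. Let $\tri_{k+1}$ be obtained by applying Lemma~\ref{lem:replace} to an $\sS$-cap of a new copy of $\tri_1$ and the embedded $\sS$-cap of $\tri'$. Then $\tri_{k+1}$ triangulates a closed $4$-manifold $\manifold_{k+1}$, it still contains $\sS$-caps, and
\begin{align*}
f(\tri_{k+1})&=f(\tri_k)+(1,4,6,5,2)+f(\tri_1)-(3,4,6,5,2)\\
&=f(\tri_k)+(17,19,66,80,32).
\end{align*}
Removing an $\sS$-cap deletes an open $4$-cell, which does not affect the fundamental group. So $\manifold_{k+1}$ is simply connected by van Kampen's theorem. The $f$-vector gives $\chi(\manifold_k)=16k+2$, and hence $\beta_2(\manifold_k)=16k$.
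\end{proof}

\begin{remark}
The triangulation $\tri_3$ has $96$ pentachora and $53$ vertices. Applying $0$-$2$ vertex moves to it shows that \eqref{eq:conj} fails for every even $f_4\ge96$. Since all edge links of a manifold are spheres, Theorem~\ref{thm:counter} also answers Question~3.8 of \cite{ST1} in the negative, and Question~6.12 in the positive.
\end{remark}

\section{A homological upper bound in dimension four}
\label{sec:homology}

In our examples, $f_0-\frac12f_4$ grows linearly with the second Betti number. We now show that it can never grow faster.

\begin{theorem}\label{thm:homology}
Let $\tri$ be a triangulation of a closed connected $4$-manifold $\manifold$. Then
\[ f_0\le\frac{f_4}{2}+\frac{3\chi(\manifold)+\beta_1(\manifold)}{2}+1, \]
with equality if and only if $\tri$ is obtained from the pillow by $0$-$2$ vertex moves.
\end{theorem}

For orientable $\manifold$, the right hand side equals $\frac12f_4+4+\frac12(3\beta_2-5\beta_1)$. This gives the following.

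\begin{corollary}\label{cor:sphere}
The bound $f_0\le\frac12f_4+4$ holds for all triangulations of closed connected orientable $4$-manifolds with $3\beta_2\le5\beta_1$, and in particular for all rational homology $4$-spheres. Among these triangulations, it is attained exactly by those obtained from the pillow by $0$-$2$ vertex moves.
\end{corollary}

The extremal triangulations are often called \emph{melonic}. They are known to be extremal among balanced triangulations \cite[Theorem 5.3]{ST1} and, in dimension three, among the restricted degenerate triangulations studied by Budd and N\'emeth \cite{BN}.

Our proof adds one facet at a time, as is done in \cite{ST1}. However, we do not count vertices. We count instead the dimension $\rho(\tri)$ of the space of rational $1$-chains spanned by the boundaries of the triangles of $\tri$. The advantage is that a loop in the dual graph always reduces the contribution of a pentachoron to $\rho$.

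\begin{lemma}\label{lem:local}
Let $\Delta=01234$ be a pentachoron of a valid triangulation, and let $V$ be a space of rational $1$-chains containing the boundaries of the triangles of the ridge $1234$. Let $r$ be the dimension, modulo $V$, of the span of the boundaries of the triangles of $\Delta$.
\begin{enumerate}[label=(\alph*)]
\item If $l$ pairs of the four ridges containing the corner $0$ are glued to each other, then $r\le3-l$.
\item If $r=3$, then the six chains $\partial[0ij]$ are non-zero and pairwise distinct up to sign modulo $V$, and each ridge containing $0$ spans two dimensions modulo $V$.
\item If $V$ contains the boundaries of the triangles of two ridges of $\Delta$, then $r\le1$. If it does so for three ridges, then $r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $V$. Set $u_i=\partial[0i4]$ for $i=1,2,3$, and $u_4=0$. From $\partial\partial[0ij4]=0$ we get $\partial[0ij]=u_i-u_j$. So $r$ is the dimension of the affine span of $u_1,\ldots,u_4$. This proves (b), (c) and the case $l=0$ of (a).

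Suppose that $g$ glues $0234$ to $0134$. Then $023$ is identified with a different triangle of $\Delta$, and $r\le2$ by (b). We claim that, moreover, $r\le1$ or $u_1=u_2$.

If $g(0)\ne0$, then $g$ sends some triangle $0ij$ to $134$, so two of $u_2,u_3,u_4$ agree and the ridge $0234$ spans at most one dimension. The two glued ridges have the same span, and together they span all differences $u_i-u_j$. Hence $r\le1$.

If $g(0)=0$, then $t=u_{g(i)}-u_i$ is the same for $i=2,3,4$. The sequence $2,g(2),g(g(2)),\ldots$ ends at $1$. If it visits both $3$ and $4$, then all $u_i$ lie on a line and $r\le1$. Otherwise $g$ permutes the labels not visited, which forces $t=0$ and $u_1=u_2$. This proves the claim.

If $l=2$, the claim applies to both gluings. So either $r\le1$, or $u_1=u_2$ and $u_3=u_4$, in which case again $r\le1$.
\end{proof}

\begin{proposition}\label{prop:nodipole}
A closed, connected, valid $4$-dimensional triangulation $\tri$ without a dipole satisfies $\rho(\tri)\le\frac32f_4+2$.
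\end{proposition}

\begin{proof}
Since five is odd, some ridge $\tau$ joins two distinct pentachora. Starting from $\tau$, we add the pentachora one at a time. At each moment, call a face \emph{old} if it lies in $\tau$ or in a pentachoron already added. Whenever possible we add a pentachoron with at least two old ridges, and otherwise one with exactly one.

For a pentachoron $\Delta$, let $b(\Delta)$ be the number of its ridges that are old just before it is added, and let $l(\Delta)$ be its number of loops in $\Gamma(\tri)$. Let $r(\Delta)$ be the amount by which it raises the dimension of the span of the boundaries of the old triangles. Set
\[ s(\Delta)=4-b(\Delta)-l(\Delta)-r(\Delta). \]
In the sum of $b+l$ over all pentachora, $\tau$ is counted twice and every other ridge once, so this sum is $\frac52f_4+1$. The triangles of $\tau$ span at most three dimensions. Therefore
\[ \rho(\tri)\le3+\sum_\Delta r(\Delta)=\frac32f_4+2-\sum_\Delta s(\Delta), \]
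and it suffices to show that the last sum is non-negative. By Lemma~\ref{lem:local} and $b+2l\le5$, we have $s(\Delta)\ge0$ unless $b(\Delta)=5$, in which case $s(\Delta)=-1$.

Split the sequence of pentachora into \emph{phases}, starting a new phase at each pentachoron with $b=1$. Suppose, for a contradiction, that the sum of $s$ over some phase is negative. Let this phase have $m$ pentachora, of which $h$ have $b\ge3$. One of them has $b=5$, so $h\ge1$.

Let $a$ be the number of the $5m$ abstract ridges of the phase that are old when it begins. By our choice of order, each pentachoron has at most one of these, so $a\le m$. At most $\frac12(5m-a)$ gluings pair up the remaining abstract ridges. Summing over the phase, we get
\[ \sum(b+l)\le a+\frac{5m-a}{2}\le3m,\qquad \sum r\le3+(m-1-h), \]
and so $\sum s\ge h-2\ge-1$. All of these inequalities must then be equalities. Thus $a=m$, the first pentachoron has $r=3$, exactly one has $b=5$, and each of the others has $b=2$ and $r=1$. Each of these others also has $s=0$, and hence $l=1$.

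Let $\Delta=01234$ and $\Delta'=0'1'2'3'4'$ be the first two pentachora of the phase, where $1234$ and $1'2'3'4'$ are their ridges that are old when the phase begins. Let $V$ be the span of the boundaries of the triangles that are old at that moment.

Suppose that $b(\Delta')=2$. Then $\Delta'$ is glued to a ridge of $\Delta$ containing $0$, which spans two dimensions modulo $V$. Since $r(\Delta')=1$, the triangles of $\Delta'$ span three dimensions modulo $V$. As $l(\Delta')=1$, this contradicts Lemma~\ref{lem:local}(a).

So $b(\Delta')=5$, and we may choose the labels so that the ridge opposite $i'$ is glued to the ridge opposite $i$, for $i=1,\ldots,4$. By Lemma~\ref{lem:local}(b), the six triangles of $\Delta$ containing $0$ are distinct in $\tri$, and none of them has its boundary in $V$. The latter fact shows that each of the four gluings sends $0'$ to $0$. Now consider the triangle of $\Delta'$ omitting $i'$ and $j'$. It is glued to a triangle of $\Delta$ containing $0$ and omitting $i$, and also to one containing $0$ and omitting $j$. These must coincide, so both omit $i$ and $j$. Hence the gluing opposite $i'$ sends $j'$ to $j$, for all $i\ne j$. This makes $\Delta,\Delta'$ a dipole, a contradiction.
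\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
We first show, by induction on $f_4$, that every closed, connected, valid $4$-dimensional triangulation satisfies
\begin{equation}\label{eq:rank}
\rho(\tri)\le\tfrac32f_4+3,
\end{equation}
with equality if and only if it is obtained from the pillow by $0$-$2$ vertex moves. If $\tri$ has no dipole, then it is not of this form, and the inequality is strict by Proposition~\ref{prop:nodipole}.

Suppose that $\tri$ has a dipole. If its two remaining ridges are glued to each other, then they are glued by the identity. Indeed, any other permutation of four corners has a power that reverses an edge or rotates a triangle, contradicting validity. So $\tri$ is the pillow, and $\rho(\tri)=6$ gives equality. Otherwise a $2$-$0$ vertex move produces a closed, connected, valid triangulation $\tri'$ with two fewer pentachora. The $2$-skeleton of $\tri$ is obtained from that of $\tri'$ by attaching a cone over the $1$-skeleton of a tetrahedron. Hence $\rho(\tri)=\rho(\tri')+3$. Both sides of \eqref{eq:rank} thus change by three under these moves, which completes the induction.

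Finally, the space of $1$-cycles has dimension $f_1-f_0+1$. So, by \eqref{eq:euler},
\[ \rho(\tri)=f_1-f_0+1-\beta_1(\manifold)=2f_0+\tfrac12f_4-3\chi(\manifold)+1-\beta_1(\manifold). \]
Substituting this into \eqref{eq:rank} gives the result.
\end{proof}

\section{The remaining cases in odd dimensions}
\label{sec:odd}

For odd $d$, the cases of \eqref{eq:conj} left open in \cite{ST1} are those with $f_d$ odd and $1<f_d<d$. A parity argument deals with all odd values of $f_d$ at once.

\begin{theorem}\label{thm:odd}
Let $\tri$ be a closed connected $d$-dimensional triangulation with $d$ and $f_d$ odd. Then $f_0\le f_d+\frac{d-1}{2}$.
\end{theorem}

\begin{proof}
We work in the rational vector space with basis the vertices of $\tri$. For a facet $\Delta$, let $m_\Delta$ be the sum of the vertices at its $d+1$ corners. If a gluing joins $\Delta$ to $\Delta'$, and $u$ and $u'$ are the vertices at the corners opposite the glued ridges, then
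\begin{equation}\label{eq:difference}
m_\Delta-m_{\Delta'}=u-u'.
\end{equation}
Let $G$ be the graph on the vertices of $\tri$ with one arc $uu'$ for each gluing, and let $\kappa$ be its number of connected components. The right hand sides of \eqref{eq:difference} span a space of dimension $f_0-\kappa$, and the left hand sides span one of dimension at most $f_d-1$. Hence $f_0\le f_d-1+\kappa$.

Let $K$ be a component of $G$. By \eqref{eq:difference} and connectedness, all facets have the same number $\mu_K\ge1$ of corners in $K$. If $\mu_K=1$, then each facet has exactly one ridge with no corner in $K$. These ridges are glued to each other in pairs, which is impossible as $f_d$ is odd. So $\mu_K\ge2$ for all $K$. The numbers $\mu_K$ sum to $d+1$, and therefore $\kappa\le\frac{d+1}{2}$.
\end{proof}

For odd $d$, Spreer and Tobin prove \eqref{eq:conj} for all even $f_d$, and construct spheres attaining it for all $f_d$ \cite[Theorem 4.2 and Propositions 4.3 and 4.4]{ST1}. We obtain the following.

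\begin{corollary}
For every odd $d$ and every $f_d\ge1$, the right hand side of \eqref{eq:conj} is the exact maximum number of vertices of a closed connected triangulated $d$-manifold with $f_d$ facets.
\end{corollary}

\section{Upper bounds in arbitrary even dimensions}
\label{sec:even}

Since \eqref{eq:conj} fails for $d=4$, it is natural to ask which bound in terms of $f_d$ alone does hold in even dimensions.

\begin{theorem}\label{thm:even}
Let $\tri$ be a closed connected $d$-dimensional triangulation, $d\ge2$ even. Then
\[ f_0\le\frac{d-1}{d}(f_d-2)+d+1. \]
\end{theorem}

There are arbitrarily large closed triangulations with $f_0=\frac{d-1}{d}f_d+\frac{d+2}{d}$ \cite[Theorem 6.4]{ST1}. So the coefficient $\frac{d-1}{d}$ is optimal in this generality, and Question~6.9 of \cite{ST1} has a negative answer. Our proof refines the ordering argument of \cite[Section 5.2]{ST1} by the following observation.

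\begin{lemma}\label{lem:bridge}
Let $\tau$ be a ridge of a closed connected triangulation of dimension $d\ge2$ that corresponds to a bridge of the dual graph. Then every vertex of $\tau$ occurs at two or more corners of $\tau$.
\end{lemma}

\begin{proof}
Undo the gluing at $\tau$ and keep one of the two sides, so that $\tau$ is the only unglued ridge. Fix a corner of $\tau$, and let $\sigma$ be the opposite $(d-2)$-face of $\tau$. Following the gluings around $\sigma$ leads to a different $(d-2)$-face $\sigma'$ of $\tau$, which is therefore identified with $\sigma$. As $\sigma'$ contains the chosen corner, the vertex at this corner also occurs in $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Since $d+1$ is odd, $f_d\ge2$. Let $\Gamma$ be $\Gamma(\tri)$ without its loops, and choose a node $\Delta_1$ that is not a cut node. The \emph{entry} of a $2$-connected component of $\Gamma$ is its node closest to $\Delta_1$. Every node other than $\Delta_1$ is a non-entry node of exactly one component. Order each component as in Lemma~\ref{lem:st}, starting at its entry. Now list $\Delta_1$, followed by the non-entry nodes of each component in this order, taking the components by increasing distance from $\Delta_1$.

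For a node $\Delta$, let $B(\Delta)$ and $F(\Delta)$ be its numbers of arcs to earlier and later nodes, and let $g(\Delta)$ be the number of components in which it has a later neighbour. In each component, exactly one node has no later neighbour and exactly one is the entry. Hence
\[ \sum_\Delta g(\Delta)=f_d-1,\qquad g(\Delta_1)=1,\qquad\sum_\Delta\bigl(F(\Delta)-B(\Delta)\bigr)=0. \]
Every $\Delta\ne\Delta_1$ has $B\ge1$, and we distinguish two cases.

\smallskip\noindent
\textbf{Case 1: $\Delta$ contains a vertex lying in no earlier facet.}
This vertex can only occur at the corner opposite a ridge glued to an earlier facet. So it is the only new vertex of $\Delta$, and it occurs exactly once in each of the other $d$ ridges. It follows that $B=1$ and, by Lemma~\ref{lem:bridge}, that no arc from $\Delta$ to a later node is a bridge. Thus $\Delta$ has at least two arcs in each component of which it is the entry, and $F\ge2g-1$. Moreover, $F$ is even, as it equals $d$ minus twice the number of loops at $\Delta$. So $F\ge2g$, and $F-B\ge2g-1$.

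\smallskip\noindent
\textbf{Case 2: all vertices of $\Delta$ lie in earlier facets.}
Here we use $F\ge g$ and $B+F\le d+1$, which give $F-B\ge2g-1-d$.

\smallskip
Let $z$ be the number of facets in Case 2, and let $l$ be the number of loops at $\Delta_1$. Summing over all nodes gives
\[ 0\ge(d+1-2l)+2(f_d-2)-(f_d-1)-dz, \]
and so $z\ge\frac{f_d-2}{d}+1-\frac{2l}{d}$. Each of the $2l$ corners of $\Delta_1$ opposite a ridge in a loop lies in the partner ridge, and hence is identified with another corner of $\Delta_1$. So $\Delta_1$ contains at most $d+1-l$ vertices, as in \cite[Lemma 4.5]{ST1}. Since $\frac{2l}{d}\le l$, we conclude that
\[ f_0\le(d+1-l)+(f_d-1-z)\le\frac{d-1}{d}(f_d-2)+d+1. \qedhere \]
\end{proof}

\begin{corollary}\label{cor:complexity}
Every closed connected $4$-manifold satisfies $c(\manifold)\ge\frac12(3\chi(\manifold)-7)$. If $\manifold$ is simply connected, then $c(\manifold)\ge\frac12(3\beta_2(\manifold)-1)$.
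\end{corollary}

\begin{proof}
The $1$-skeleton of a triangulation of $\manifold$ is connected and contains a closed walk of length three, so $f_1\ge f_0$. By \eqref{eq:euler} and Theorem~\ref{thm:even}, we have $3\chi(\manifold)\le2f_0+\frac12f_4\le2f_4+7$.
\end{proof}

We end with three questions that our results leave open. By Theorems~\ref{thm:counter} and~\ref{thm:even}, the answer to the first lies between $\frac{17}{32}$ and $\frac34$.

\begin{question}
What is the infimum of all $a$ such that, for some $b$, every triangulation of a closed connected $4$-manifold satisfies $f_0\le af_4+b$?
\end{question}

The triangulations $\tri_k$ have exactly $2\beta_2$ pentachora, so they do not contradict the weaker complexity bound that was deduced from \eqref{eq:conj} in \cite{ST1}.

\begin{question}
Is $c(\manifold)\ge2\beta_2(\manifold)$ for every closed simply connected $4$-manifold?
\end{question}

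Finally, taking the join with a one-edge circle raises the dimension by two, adds one vertex, and preserves the number of facets. However, the result is a PL manifold only if we start from a sphere, and by Corollary~\ref{cor:sphere} there is no $4$-sphere counterexample to start from.

\begin{question}
Does $f_0\le\frac12f_d+d$ hold for triangulations of closed connected manifolds of even dimension $d\ge6$?
\end{question}

\end{document}
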